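\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Strictly APF extensions]{A short proof of the characterization of strictly APF extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cais, Davis and Lubin characterized the infinite, totally wildly ramified, strictly APF extensions of a $p$-adic field by means of towers of Eisenstein polynomials. We give a short proof of their theorem. A Frobenius congruence bounds the derivative of the transition function in terms of the function itself, and this one inequality yields both the APF property and strictness. We also show that their condition on coefficients can fail for some towers inside a strictly APF extension, which answers a question they raised.
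\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with algebraic closure $\Kbar$, and let $v$ be the valuation on $\Kbar$ with $v(K^\times)=\Z$. All extensions of $K$ are taken inside $\Kbar$, and $G_E$ stands for $\Gal(\Kbar/E)$. An extension $L/K$ is \emph{totally wildly ramified} if its finite subextensions are totally ramified of $p$-power degree. It is \emph{arithmetically profinite} (APF) if $G_K^uG_L$ is open for every upper ramification group $G_K^u$. The infinite APF extensions are those to which Fontaine and Wintenberger attach a field of norms \cite{Win}. The \emph{strictly} APF ones satisfy a further growth condition, recalled in Definition~\ref{def:strict}.

By a theorem of Sen \cite{Sen}, an infinite, totally wildly ramified Galois extension is strictly APF whenever its group is a $p$-adic Lie group. Extensions obtained by iterating a power series are seldom Galois, and to treat them Cais, Davis and Lubin proved the following criterion.

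\begin{theorem}[{\cite[Theorem 1.1]{CDL}}]\label{main}
An infinite, totally wildly ramified extension $L/K$ is strictly APF if and only if $L$ is the union of a tower $K=E_1\subsetneq E_2\subsetneq\cdots$ of finite extensions of $K$ that has norm-compatible uniformizers $\pi_n\in E_n$ with these two properties.
\begin{enumerate}
\item The sequence $q_n:=[E_{n+1}:E_n]$ is bounded.\label{bdd}
\item Write the minimal polynomial of $\pi_{n+1}$ over $E_n$ as
\[
f_n(x)=x^{q_n}+\sum_{0<i<q_n}a_{n,i}x^i+(-1)^p\pi_n .
\]
There is an $\epsilon>0$ such that $v(a_{n,i})>\epsilon$ for all $n$ and all $0<i<q_n$.\label{coef}
\end{enumerate}
When $L/K$ is strictly APF, both properties hold for the tower of elementary subextensions and every norm-compatible sequence of uniformizers in it.
\end{theorem}

This note gives a simpler proof of the whole theorem. The only earlier proof we know is the original one; later applications such as \cite{HJ} and \cite{Poy} quote the result. Most of the work in \cite{CDL} goes into sufficiency. There the transition function of each step $E_{n+1}/E_n$ is read off a Newton copolygon, and these functions are composed. The APF property is deduced from a criterion on the limit of the composites, which is checked by counting vertices and estimating slopes. Strictness then takes a separate induction and a lemma comparing the vertices of the composites with those of the limit.

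We need none of these steps. Condition~(\ref{coef}) gives $\pi_m^{[E_m:E_n]}\equiv\pi_n$ in a ring of characteristic $p$, which controls all the steps from $E_n$ to $E_m$ at once. With Condition~(\ref{bdd}), it shows that the transition function $\psi$ of $E_m/K$ satisfies
\[
\psi'\le\max\{1,C\psi\}
\]
for a constant $C$ independent of $m$. This inequality is the strictness condition, and integrating it gives the APF property. For the converse we use the same ring of characteristic $p$ in place of Newton polygons, and compactness in place of the field of norms.

Beyond the definition of the upper numbering, the only ramification theory used in the proof is Herbrand's theorem for a finite extension that need not be Galois. It is classical (see the appendix of \cite{Del}, or \cite{Lub}), and \S\ref{sec:ram} includes its proof. Some other ingredients also have precedents. Frobenius congruences along a tower are basic to the theory of norm fields \cite[\S4.2]{Win}, \cite{Sch}. Poyeton \cite[\S2]{Poy} uses them to estimate distances between conjugates, and he verifies Condition~(\ref{coef}) from such distances, as we do in the converse. We bound the degrees $q_n$ by the classical estimate for the different, as in \cite[Proposition~3.11]{CDL}. The main new point is the direct passage from the congruence to the differential inequality.

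Theorem~\ref{main} is proved in \S\ref{sec:proof}. In \S\ref{sec:ex} we apply the argument to iterated extensions, and we answer in the negative the question \cite[Remark~4.3(2)]{CDL} of whether Condition~(\ref{coef}) holds for every tower in a strictly APF extension.

\begin{remark}
For $\epsilon<1$ the proof gives $c(L/K)\ge\epsilon/\max_n q_n$, the same bound as in \cite{CDL}. It also recovers \cite[Remark~1.2]{CDL}: over a local field of characteristic $p$, with $\Kbar$ a separable closure, every step remains valid except the deduction that the elementary tower has bounded degrees.
\end{remark}

\section{Ramification groups and transition functions}\label{sec:ram}

We first fix notation. Let $M/K$ be a finite Galois extension with group $G$, and choose $\alpha$ with $\OO_M=\OO_K[\alpha]$ \cite[III, \S6]{Ser}. For $t\ge0$ put
\[
G_t:=\{s\in G: v(s\alpha-\alpha)\ge t\},\qquad
\phi(t):=\int_0^t|G_r|\,dr,\qquad G^{\phi(t)}:=G_t .
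\]
This defines $G^u$ for $u\ge0$. It is the upper numbering of \cite{CDL}, so our $G^u$ is the group called $G^{u-1}$ in \cite{Ser}. The upper numbering is compatible with quotients \cite[IV, Proposition~14]{Ser}. Hence there are closed normal subgroups $G_K^u\subseteq G_K$ whose image in each $\Gal(M/K)$ is $\Gal(M/K)^u$.

\begin{definition}
For an extension $L/K$ and $u\ge0$, let $d_L(u):=[G_K:G_K^uG_L]$. The group $G_K^uG_L$ is closed, so $L/K$ is APF exactly when $d_L(u)$ is finite for all $u$. In that case its \emph{transition function} is
\[
\psi_L(u):=\int_0^u d_L(w)\,dw .
\]
\end{definition}

By Galois theory, $d_L(u)$ is the degree over $K$ of the field of elements of $L$ fixed by $G_K^u$. Therefore
\begin{equation}\label{sup}
d_L(u)=\sup_m d_{E_m}(u)\qquad\text{if $L$ is the rising union of the $E_m$.}
\end{equation}
If $L/K$ is infinite, totally wildly ramified and APF, then $d_L$ is a nondecreasing, left-continuous step function with $d_L(0)=1$. It is unbounded, because each element of $L$ is fixed by some $G_K^u$. Let $b_1<b_2<\cdots$ be the points where it jumps.

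\begin{definition}[{\cite[\S1.4]{Win}, \cite[\S2]{CDL}}]\label{def:strict}
For such an extension, the fixed fields $K_n$ of the groups $G_K^{b_n}G_L$ are the \emph{elementary subextensions}. They form a tower $K=K_1\subsetneq K_2\subsetneq\cdots$ with union $L$. The extension $L/K$ is \emph{strictly APF} if
\[
c(L/K):=\inf_{u>b_1}\frac{\psi_L(u)}{d_L(u)}=\inf_{n\ge1}\frac{\psi_L(b_n)}{[K_{n+1}:K]}
\]
is positive.
\end{definition}

The two infima agree because $d_L=[K_{n+1}:K]$ on $(b_n,b_{n+1}]$. Allowing $u=b_1$, as \cite{CDL} does, leaves the value unchanged.

Here is Herbrand's theorem in the form we need. The proof is the usual one \cite[IV, \S\S1 and 3]{Ser}, and its first step is due to Tate.

\begin{proposition}\label{herbrand}
Let $E/K$ be finite and totally ramified, with uniformizer $\pi$. For $\sigma\in G_K$ and $u\ge0$,
\[
\sigma\in G_K^uG_E\iff [E:K]\,v(\sigma\pi-\pi)\ge\psi_E(u).
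\]
\end{proposition}

\begin{proof}
Take $M\supseteq E$ as above, put $H=\Gal(M/E)$, and regard $\sigma$ as an element of $G$. Both sides hold if $\sigma\in H$, so assume $\sigma\notin H$.

Let $F(x)=\prod_{h\in H}(x-h\alpha)$. Its coefficients lie in $\OO_E=\OO_K[\pi]$, so $\sigma\pi-\pi$ divides $(\sigma F)(\alpha)-F(\alpha)=(\sigma F)(\alpha)$. Conversely, write $\pi=P(\alpha)$ with $P\in\OO_K[x]$. Then $F$ divides $P-\pi$ in $\OO_E[x]$, so $(\sigma F)(\alpha)$ divides $P(\alpha)-\sigma\pi=\pi-\sigma\pi$. Thus
\[
v(\sigma\pi-\pi)=\sum_{s\in\sigma H}v(s\alpha-\alpha)=\int_0^\infty|G_r\cap\sigma H|\,dr .
\]
Let $t$ be the largest number such that $G_t$ meets $\sigma H$. For $r\le t$, the set $G_r\cap\sigma H$ is a coset of $G_r\cap H$. Since $[G:H]\,|G_r\cap H|=[G:G_rH]\,|G_r|$, we get
\[
[E:K]\,v(\sigma\pi-\pi)=\int_0^t d_E(\phi(r))\,\phi'(r)\,dr=\psi_E(\phi(t)).
\]
Finally, $\sigma\in G^uH$ if and only if $u\le\phi(t)$, and $\psi_E$ is strictly increasing.
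\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We may always shrink $\epsilon$, so we take $0<\epsilon<1$. Congruences are in $\OO_{\Kbar}$, modulo the ideal $\{z: v(z)>\epsilon\}$. This ideal is stable under $G_K$ and contains $p$. In particular, $(a-b)^Q\equiv a^Q-b^Q$ for every power $Q$ of $p$.

We begin with sufficiency. Let $L/K$ be infinite and totally wildly ramified, let $\{E_n\}$ be a tower with union $L$ that satisfies Condition~(\ref{coef}), and put $e_n:=[E_n:K]$. Since $(-1)^p\equiv-1$, the equation $f_n(\pi_{n+1})=0$ gives
\begin{equation}\label{frob}
\pi_{n+1}^{q_n}\equiv\pi_n\qquad\text{for all } n\ge1 .
\end{equation}

\begin{lemma}\label{key}
Let $m,n\ge1$ and $u\ge0$. If $\psi_{E_m}(u)\le\epsilon e_n$, then $G_{E_n}\subseteq G_K^uG_{E_m}$, and hence $d_{E_m}(u)\le e_n$.
\end{lemma}

\begin{proof}
This is clear if $m\le n$. Otherwise put $Q=e_m/e_n$, so that $\pi_m^Q\equiv\pi_n$ by \eqref{frob}. For $\sigma\in G_{E_n}$ we have
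\[
(\sigma\pi_m-\pi_m)^Q\equiv\sigma\pi_n-\pi_n=0 .
\]
This says that $e_m\,v(\sigma\pi_m-\pi_m)>\epsilon e_n$. So $\sigma\in G_K^uG_{E_m}$ by Proposition~\ref{herbrand}.
\end{proof}

\begin{proposition}\label{suff}
If moreover $q_n\le q$ for all $n$, then $L/K$ is strictly APF, with $c(L/K)\ge\epsilon/q$.
\end{proposition}

\begin{proof}
Put $C=q/\epsilon$. Given $m$ and $u$, let $n$ be the least index with $\psi_{E_m}(u)\le\epsilon e_n$. If $n=1$ then $e_n=1$, and if $n>1$ then $e_n\le qe_{n-1}<C\psi_{E_m}(u)$. Lemma~\ref{key} therefore gives
\begin{equation}\label{ineq}
d_{E_m}(u)\le\max\{1,\,C\psi_{E_m}(u)\}.
\end{equation}

We integrate this as in Gronwall's lemma. The function $y=1+C\psi_{E_m}$ is continuous and piecewise linear, with $y(0)=1$ and $y'=Cd_{E_m}\le Cy$. Hence $d_{E_m}(u)\le y(u)\le\exp(Cu)$ for every $m$. By \eqref{sup}, $d_L(u)$ is finite, so $L/K$ is APF.

As $\psi_{E_m}\le\psi_L$, taking the supremum over $m$ in \eqref{ineq} gives $d_L\le\max\{1,C\psi_L\}$. For $u>b_1$ we have $d_L(u)>1$, and so $\psi_L(u)/d_L(u)\ge1/C$.
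\end{proof}

We turn to necessity. Now let $L/K$ be infinite, totally wildly ramified and strictly APF, with elementary subextensions $K_n$. Put $c=c(L/K)$ and fix $0<\epsilon<\min\{1,c\}$.

\begin{proposition}\label{nec}
Let $\pi$ be any uniformizer of $K_{n+1}$, and let $f(x)=\sum_{i=0}^q a_ix^i$ be its minimal polynomial over $K_n$, so that $q=[K_{n+1}:K_n]$. Then $v(a_i)>\epsilon$ for $0<i<q$, and
\begin{equation}\label{degree}
(q-1)\,c<v(p)\log_p q+1 .
\end{equation}
\end{proposition}

\begin{proof}
Write $E=K_{n+1}$. Since $G_E=G_K^{b_{n+1}}G_L$, we have $G_K^uG_E=G_K^uG_L$ for $u\le b_n$. Thus $G_{K_n}=G_K^{b_n}G_E$ and $\psi_E(b_n)=\psi_L(b_n)\ge c\,[E:K]$. By Proposition~\ref{herbrand},
\[
v(\pi'-\pi)\ge c\qquad\text{for every root $\pi'$ of $f$.}
\]
It follows that $f(x)\equiv(x-\pi)^q\equiv x^q-\pi^q$, which is the first claim.

It also follows that $f'(\pi)=\prod_{\pi'\ne\pi}(\pi-\pi')$ has valuation at least $(q-1)c$. On the other hand, the nonzero terms of $f'(\pi)=\sum_{i=1}^q ia_i\pi^{i-1}$ have valuations that are distinct modulo $v(K_n^\times)$. So $v(f'(\pi))\le v(q\pi^{q-1})<v(q)+1$, which gives \eqref{degree}.
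\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions~(\ref{bdd}) and~(\ref{coef}) are sufficient by Proposition~\ref{suff}. Conversely, let $L/K$ be strictly APF. The uniformizers of $K_n$ form a nonempty compact set, and the norm maps the set for $K_{n+1}$ continuously into the set for $K_n$. The inverse limit is therefore nonempty, so norm-compatible sequences $\{\pi_n\}$ exist. For any such sequence, $f_n$ has constant term $(-1)^{q_n}\pi_n=(-1)^p\pi_n$, and Proposition~\ref{nec} gives Condition~(\ref{coef}). It also gives Condition~(\ref{bdd}), because only finitely many positive integers $q$ satisfy \eqref{degree}.
\end{proof}

\section{Examples}\label{sec:ex}

Lemma~\ref{key} and Proposition~\ref{suff} use the uniformizers only through \eqref{frob}. One can thus apply them without computing minimal polynomials or checking norm compatibility.

\begin{example}
Consider the $\varphi$-iterate extensions of \cite{CD,CDL}. Let $\pi_1$ be a uniformizer of $K$, let $q>1$ be a power of $p$, and let $\varphi\in x\OO_K[\![x]\!]$ reduce to $x^q$ modulo $\pi_1$. Choose elements $\pi_n$ of positive valuation with $\varphi(\pi_{n+1})=\pi_n$. By Weierstrass preparation and induction, $\pi_{n+1}$ is a root of an Eisenstein polynomial of degree $q$ over $K(\pi_n)$. The defining relation gives \eqref{frob} for every $\epsilon<1$. Hence $L=\bigcup_nK(\pi_n)$ is strictly APF over $K$, with $c(L/K)\ge1/q$.
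\end{example}

Lemma~\ref{key} also shows that a tower satisfying Condition~(\ref{coef}) cannot exhaust $L$ too slowly. This settles the question in \cite[Remark~4.3(2)]{CDL}.

\begin{example}
Suppose $K\ne\Q_p$. Then $\OO_K^\times$ has a quotient isomorphic to $\Z_p^2$, so a Lubin--Tate extension of $K$ contains a totally ramified $\Z_p^2$-extension $L/K$. It is strictly APF by Sen's theorem. Let $A_i$ and $B_j$ be the layers of degrees $p^i$ and $p^j$ in the two $\Z_p$-extensions given by the two factors. Choose numbers $u_j$ such that $G_K^{u_j}$ fixes $B_{j+1}$.

Let $0=j(1)\le j(2)\le\cdots$ be integers that tend to infinity in steps of at most $1$, and so slowly that $\psi_L(u_{j(n)})/p^n\to0$. The fields $E_n:=A_{n-1}B_{j(n)}$ form a tower with union $L$ and with $q_n\le p^2$. We claim that no norm-compatible sequence of uniformizers in this tower satisfies Condition~(\ref{coef}).

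Suppose that one does, with constant $\epsilon<1$. As $e_n\ge p^{n-1}$, we can choose $n$ such that $u:=u_{j(n)}$ satisfies $\psi_L(u)\le\epsilon e_n$. Choose $m$ with $j(m)>j(n)$. Since $\psi_{E_m}\le\psi_L$, Lemma~\ref{key} gives $G_{E_n}\subseteq G_K^uG_{E_m}$. Both $G_K^u$ and $G_{E_m}$ fix $B_{j(n)+1}$. Hence $B_{j(n)+1}\subseteq A_{n-1}B_{j(n)}$, a contradiction.
\end{example}

\end{document}
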